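\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\bi}{\mathbf i}
\newcommand{\Lp}{\mathbb L_+}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}

\begin{document}
\title{Minkowski polytopes and the coordinate rings of cluster $\mathcal X$-varieties of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
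\maketitle

\begin{abstract}
Shen proved that supports of products in the canonical basis of the cluster $\cX$-variety of type $A_n$ are tropical Minkowski sums, and conjectured a generalization to all cluster $\cX$-varieties. We prove this conjecture for quivers of Dynkin or Euclidean type, with arbitrary frozen vertices. We show that it fails for every other connected acyclic quiver with at least three vertices, taken with principal frozen vertices. It also fails for a skew-symmetrizable ensemble of rank four which satisfies the Duality Conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\cX,\cA)$ be a cluster ensemble and let $\cA^\vee$ be the Langlands dual of $\cA$ \cite{FG}. Write $\Lp(\cX)$ for the semiring of functions that are Laurent polynomials with non-negative integral coefficients in every seed, and ${\bf E}(\cX)$ for its additively indecomposable elements. The Duality Conjecture of Fock and Goncharov predicts that ${\bf E}(\cX)$ is a basis of the coordinate ring, parametrized by $\cA^\vee(\Z^t)$.

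In this paper the unfrozen part of the exchange matrix is always mutation equivalent to an acyclic one. The theta functions $\vartheta_l$, $l\in\cA^\vee(\Z^t)$, of \cite{GHKK} then form a basis. In finite and affine type they are exactly the elements of ${\bf E}(\cX)$ (Lemma \ref{extract}). The \emph{support} of $f=\sum c_l\vartheta_l$ is $S_f=\{l\mid c_l\ne0\}$. We call $l$ a \emph{cluster point} if $\vartheta_l$ is a Laurent monomial in some seed. In finite type all points are cluster points.

Following \cite{S}, the \emph{Minkowski polytope} of $l_1,\dots,l_m\in\cA^\vee(\Z^t)$ and the \emph{Minkowski sum} of two subsets are
\begin{align*}
P(l_1,\dots,l_m)&=\{x\mid F^t(x)\le \textstyle\sum_kF^t(l_k)\text{ for all }F\in{\bf E}(\cA^\vee)\},\\
S+S'&=\{x\mid F^t(x)\le \textstyle\sup_SF^t+\sup_{S'}F^t\text{ for all }F\in{\bf E}(\cA^\vee)\}.
\end{align*}
Here $x$ runs over $\cA^\vee(\Z^t)$, and $F^t$ is the tropicalization of $F$ in the max-plus semifield. Shen proved that in type $A_n$ the support of $\vartheta_{l_1}\cdots\vartheta_{l_m}$ is $P(l_1,\dots,l_m)$ \cite[Theorem 1.1]{S}. He observed that this statement needs a hypothesis on the $l_k$ already in affine rank two. For ensembles satisfying the Duality Conjecture he proposed the following general form.

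\begin{conjecture}[{\cite[Section 3.5]{S}}]\label{conj}
Let $f,h\in\Lp(\cX)$. If $S_f$ and $S_h$ are Minkowski polytopes, then $S_{fh}=S_f+S_h$.
\end{conjecture}

Our first result proves the conjecture for all simply-laced finite and affine types.

\begin{theorem}\label{main}
Suppose that the exchange matrix is skew-symmetric and that its unfrozen part is mutation equivalent to an acyclic quiver of Dynkin or Euclidean type. The frozen part is arbitrary.
\begin{enumerate}
\item If $l_1,\dots,l_m$ are cluster points, then the support of $\vartheta_{l_1}\cdots\vartheta_{l_m}$ is $P(l_1,\dots,l_m)$. It consists of all $x\in\cA^\vee(\Z^t)$ such that $A^t(x)\le\sum_kA^t(l_k)$ for every cluster variable $A$, with equality for the frozen variables.
\item Conjecture \ref{conj} holds. More precisely, let $f,h\in\Lp(\cX)$ have supports $P(l_1,\dots,l_m)$ and $P(l'_1,\dots,l'_n)$, where the points are arbitrary. Then
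\[
S_{fh}=S_f+S_h=P(l_1,\dots,l_m,l'_1,\dots,l'_n).
\]
\end{enumerate}
\end{theorem}

Our second result disproves the conjecture in general.

\begin{theorem}\label{false}
In each of the following cases there are cluster points $l_1,\dots,l_4$ such that the support of $\vartheta_{l_1}\cdots\vartheta_{l_4}$ is not a Minkowski sum, and Conjecture \ref{conj} fails for the theta basis.
\begin{enumerate}
\item The ensemble, with principal frozen vertices, of any connected acyclic quiver which has at least three vertices and is neither Dynkin nor Euclidean.
\item An ensemble of twisted affine type $D_4^{(2)}$, of rank four and without frozen vertices. For it ${\bf E}(\cX)$ is the theta basis, so the Duality Conjecture holds as stated above.
\end{enumerate}
\end{theorem}

Thus, for a connected acyclic quiver with at least three vertices, Conjecture \ref{conj} holds for every choice of frozen vertices if and only if the quiver is Dynkin or Euclidean. The core of Theorem \ref{main} is a statement about modules.

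\begin{theorem}\label{modules}
Let $N$ be a finite-dimensional module over a complex cluster-tilted algebra of Euclidean type. Every lattice point in the convex hull of the dimension vectors of submodules of $N$ is the dimension vector of a submodule.
\end{theorem}

The valuative independence and reciprocity theorems of \cite{CMMM} control the tropical inequalities satisfied by a support. Fr\'ias-Medina and Magee \cite{FM} use them to study Minkowski sums of rational points, defined by the non-vanishing of structure constants after rescaling. These results do not decide which lattice points occur, and Theorem \ref{false} shows that some can be missing. For $m=1$ the inequalities in Theorem \ref{main} define Qin's dominance region \cite{Q}. In affine type this region is computed in \cite{RRS}, and the theta functions are determined in \cite{RS}.

The analogue of Theorem \ref{modules} for representations of Dynkin quivers is due to Kerkmann and Reineke \cite{KR}. Fei \cite{Fei} proved saturation for rigid representations of acyclic quivers, and Li and Pan \cite{LP} treat $F$-polynomials of single cluster monomials. We need products of incompatible cluster variables, and hence non-rigid modules, in every seed.

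\vskip 2mm
Section \ref{sheaves} concerns sheaves on a weighted projective line. Its main tool is Theorem \ref{key}, from which we deduce Theorem \ref{modules}. Proposition \ref{euler} then passes from non-empty quiver Grassmannians to positive coefficients. Section \ref{ensembles} returns to cluster ensembles and proves Theorems \ref{main} and \ref{false}.

\subsection{Tropical points and theta functions}

A seed $\bi$ has an index set $I$, an exchange matrix $\varepsilon$ and coordinates $X_i$, $i\in I$. It identifies a tropical point $l$ with a vector $l_\bi\in\Z^I$. It also identifies $\cX(\R^t)$ with $\R^I$, and then $f^t$ is the support function of the Newton polytope of $f\in\Lp(\cX)$.

Put $y_i=X_i^{-1}$ and $b_{ki}=-\varepsilon_{ik}$ for $k$ unfrozen and $i\in I$. The $y_i$ mutate by the rule of \cite{FZ} for the matrix $B=(b_{ki})$. The \emph{cluster cone} $C_\bi\subset\cX(\R^t)$ is the set where all unfrozen coordinates of $\bi$ are non-negative. We use the following known facts.

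\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 0.3, Proposition 0.14]{GHKK}} The $\vartheta_l$ lie in $\Lp(\cX)$ and form a basis of the coordinate ring with non-negative structure constants. In every seed, $\vartheta_l$ is $X^{l_\bi}$ times a polynomial in the unfrozen $y_k$ with constant term $1$.
\item[(b)] {\rm\cite[Lemma 7.8]{GHKK}, \cite[Proposition 3.13]{FZ}} A monomial $X^n$ of the seed $\bi$ is regular if and only if $Bn\le0$. In this case it is the theta function with $l_\bi=n$. In any other seed it is a monomial times $\prod_kF_k(y)^{-(Bn)_k}$, where the $F_k$ are the $F$-polynomials of the cluster variables of $\bi$ with respect to that seed.
\item[(c)] {\rm\cite{Mu2}, \cite[Theorem 1.1]{Y1}} In the coordinates of $\bi$, the cone $-C_\bi$ is again a cluster cone. In finite and affine type the union of the cluster cones is dense.
\end{enumerate}
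\end{proposition}

By (a), on $C_\bi$ the function $\vartheta_l^t$ is the linear form given by $l_\bi$. The next lemma is Mandel's atomicity argument \cite{Ma} combined with density; see also \cite[Corollary 9.1]{Y2}.

\begin{lemma}\label{extract}
Assume finite or affine type. Let $S$ be a finite set of tropical points and let $x\in S$. In some seed there is a monomial which occurs in $\vartheta_x$ and in no other $\vartheta_l$ with $l\in S$. Consequently $\Lp(\cX)$ is the $\Z_{\ge0}$-span of the $\vartheta_l$, and ${\bf E}(\cX)$ is the theta basis.
\end{lemma}
\begin{proof}
Expand the theta functions by broken lines ending at a generic point $Q$. If $Q$ is close enough to $x$, the coefficient of $z^x$ in $\vartheta_{l,Q}$ is $\delta_{lx}$ \cite[proof of Proposition 6.4]{GHKK}. Only a finite order of the scattering diagram is involved, so one neighborhood of $x$ serves for all $l\in S$. By density we may take $Q$ in a cluster chamber. There $\vartheta_{l,Q}$ is the Laurent expansion in a seed, up to a monomial change of variables. It follows that every theta coefficient of a regular function is one of its Laurent coefficients. This gives the last assertion.
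\end{proof}

\subsection{Minkowski polytopes}

Write $n\preceq n'$ if $n_k\le n'_k$ for unfrozen $k$ and $n_k=n'_k$ for frozen $k$. Cluster variables and inverses of frozen variables belong to ${\bf E}(\cA^\vee)$. Hence $x\in P(l_1,\dots,l_m)$ implies $x_\bi\preceq\sum_k(l_k)_\bi$ for every $\bi$.

\begin{lemma}\label{point}
If $l$ is a cluster point, then $P(l)=\{l\}$.
\end{lemma}
\begin{proof}
Let $x\in P(l)$. Then $\vartheta_x^t\le\vartheta_l^t$ on every cluster cone. Choose $\bi$ with $\vartheta_l=X^{l_\bi}$. The inequality on $C_\bi$ gives $x_\bi\preceq l_\bi$. The inequality on $-C_\bi$ shows that all exponents of $\vartheta_x$, including $x_\bi$, are at least $l_\bi$.
\end{proof}

\begin{lemma}\label{three}
Under the hypotheses of Theorem \ref{main} the following are equivalent:
\begin{enumerate}
\item[(i)] $x\in P(l_1,\dots,l_m)$;
\item[(ii)] $x_\bi\preceq\sum_k(l_k)_\bi$ for every seed $\bi$;
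\item[(iii)] $\vartheta_x^t\le\sum_k\vartheta_{l_k}^t$ on $\cX(\R^t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have seen that (i) implies (ii). Condition (ii) gives (iii) on the cluster cones, hence everywhere by density.

Assume (iii) and let $F\in{\bf E}(\cA^\vee)$. For acyclic type the upper cluster algebra equals the cluster algebra \cite{Mu1}. So $F$ is a finite linear combination of theta functions $\vartheta_v$ on $\cA^\vee$, with $v\in\cX(\Z^t)$. By \cite[Theorem 1.1]{CMMM}, $F^t$ is the maximum of the $\vartheta_v^t$ that occur, and $\vartheta_v^t(l)=\vartheta_l^t(v)$. Therefore
\[
F^t(x)=\max_v\vartheta_x^t(v)\le\sum_k\max_v\vartheta_{l_k}^t(v)=\sum_kF^t(l_k).\qedhere
\]
\end{proof}

\section{Sheaves on weighted projective lines}\label{sheaves}

\subsection{Definitions and a numerical criterion}

Let $\mathbb X$ be a complex weighted projective line of domestic type. The categories $\coh\mathbb X$ are, up to derived equivalence, the categories of representations of the Euclidean quivers. We recall their structure from \cite{GL}. We write $\hom$ for $\dim\Hom$, $|E|$ for the dimension of a vector space $E$, and $\langle\ ,\ \rangle$ for the Euler form on $K_0$.

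The category $\coh\mathbb X$ is hereditary and noetherian. It has an autoequivalence $\tau$ with $\Ext^1(A,B)^*=\Hom(B,\tau A)$, so $\langle A,B\rangle=-\langle B,\tau A\rangle$. Every indecomposable $C$ is the end of an almost split sequence $0\to\tau C\to B\to C\to0$. Every sheaf is a direct sum of a vector bundle and a torsion sheaf. A map from a torsion sheaf to a bundle is zero.

Indecomposable bundles are stable and have bounded rank. Only finitely many of them have slope in a given bounded interval. We write $V\ll0$ (respectively $V\gg0$) for an indecomposable bundle of sufficiently small (large) slope. For a fixed sheaf $K$ we have $\Ext^1(V,K)=0=\Hom(K,V)$ for $V\ll0$, and $\hom(V,K)$ is bounded for $V\gg0$. If $K$ is a bundle, then $\Ext^1(K,V)=0$ for $V\gg0$.

The torsion sheaves form orthogonal tubes, almost all of rank one. A tube of rank $r$ has simple objects $S_p$, $p\in\Z/r$, with $\tau S_p=S_{p-1}$. Its indecomposables are the uniserial sheaves $[p,q]$, $p\le q$, with factors $S_p,\dots,S_q$ from socle to top. Thus $[p+r,q+r]=[p,q]$, and we set $[p,p-1]=0$. The almost split sequences are
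\[
0\to[p-1,q-1]\to[p-1,q]\oplus[p,q-1]\to[p,q]\to0.
\]
The class $\delta=\sum_{p\in\Z/r}[S_p]$ is independent of the tube, and $\langle V,\delta\rangle=-\langle\delta,V\rangle=\rk V$. A line bundle has exactly one simple quotient in each tube. Every choice of these quotients is realized by line bundles of arbitrarily small and of arbitrarily large degree.

\begin{definition}
A pair on a sheaf $M$ consists of subfunctors $G\subset\Hom(-,M)$ and $J\subset\Hom(M,-)$ such that $\psi\varphi=0$ for all $\varphi\in G(V)$ and $\psi\in J(Y)$.
\end{definition}

\begin{theorem}\label{key}
Let $M,R$ be sheaves and let $\alpha\in K_0$ satisfy $\alpha+\tau\alpha=[M]-[R]$. Put
\[
\sigma(V)=\langle V,\alpha\rangle-\hom(R,\tau^2V).
\]
Suppose that $\sigma(V)+\hom(M,\tau^2V)\ge0$ for all $V$. Then there is a pair $(G,J)$ on $M$ such that $|G(V)|-|J(\tau^2V)|=\sigma(V)$ for all $V$.
\end{theorem}

{\bf Remark.} The idea of realizing a difference of Hom-dimensions by a functor, one almost split sequence at a time, comes from the theory of degenerations of modules; see \cite{Bo,Z}. In the present setting one must also pass between the bundles and the tubes, which no finite chain of almost split sequences does. Lemmas \ref{zeros} and \ref{W} deal with this.

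\subsection{Proof of Theorem \ref{key}}

For a pair $(G,J)$ put
\[
\kappa(V)=\sigma(V)-|G(V)|+|J(\tau^2V)|,
\]
and call the pair \emph{admissible} if $\kappa\ge0$. By hypothesis $(0,\Hom(M,-))$ is admissible. Order the admissible pairs by enlarging $G$ and shrinking $J$. Since Hom-spaces are finite-dimensional, Zorn's lemma applies. Fix a maximal admissible pair. We will show that $\kappa=0$.

\begin{lemma}\label{move}
Let $C$ be indecomposable. Let $\mathcal I\subset\Hom(-,C)$ be a subfunctor which contains an epimorphism and satisfies $|\Hom(Y,C)/\mathcal I(Y)|\le\kappa(Y)$ for all indecomposable $Y$. There are finitely many maps in $\mathcal I$ with the following property: if they factor through $B$ in an exact sequence $0\to A\to B\to C\to0$, then $\kappa(A)+\kappa(C)\le\kappa(B)$.
\end{lemma}
\begin{proof}
Suppose $\varphi:C\to M$ satisfies $\varphi u\in G$ for all $u\in\mathcal I$. Since $\mathcal I$ contains an epimorphism, $J\varphi=0$. Adding $\varphi\Hom(-,C)$ to $G$ raises $|G(Y)|$ by at most $\kappa(Y)$. By maximality, $\varphi\in G(C)$.

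Next, $J(\tau^2C)$ is spanned by the maps $(\tau^2u)\psi$ with $u\in\mathcal I(Y)$ and $\psi\in J(\tau^2Y)$. Otherwise these maps lie in a hyperplane $H$ of $J(\tau^2C)$, and
\[
J'(\tau^2Y)=\{\psi\in J(\tau^2Y)\mid(\tau^2u)\psi\in H\text{ for all }u:Y\to C\}
\]
defines a proper subfunctor of $J$. Its codimension at $\tau^2Y$ is at most $\kappa(Y)$, which contradicts maximality.

By finite-dimensionality, finitely many $u\in\mathcal I$ suffice in both statements. Suppose they factor through $B$. Then $G(C)$ is the kernel of $G(B)\to G(A)$, and $J(\tau^2B)\to J(\tau^2C)$ is onto. Hence
\[
|G(B)|\le|G(A)|+|G(C)|,\qquad|J(\tau^2B)|\ge|J(\tau^2A)|+|J(\tau^2C)|.
\]
Left exactness of $\Hom(R,-)$ gives $\sigma(B)\ge\sigma(A)+\sigma(C)$. Now combine the three inequalities.
\end{proof}

In a tube write $\kappa(p,q)=\kappa([p,q])$ and $d(p,q)=\kappa(p,q)-\kappa(p,q-1)$.

\begin{lemma}\label{mesh}
\begin{enumerate}
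\item If $0\to\tau C\to B\to C\to0$ is almost split and $\kappa(C)>0$, then $\kappa(C)+\kappa(\tau C)\le\kappa(B)$. In particular, $\kappa(p,q)>0$ implies $d(p,q)\le d(p-1,q)$.
\item Suppose $\kappa(p',q)>0$ for all $p'\le p$. If $0\to L'\to L\to S_q\to0$ is exact and $L\gg0$ is a line bundle, then $d(p,q)\le\kappa(L)-\kappa(L')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{move} to the radical of $\Hom(-,C)$.

For (2), let $C=[p,q]$. Let $\mathcal I$ consist of all maps to $C$ from bundles and of the non-surjective maps from torsion sheaves. It has codimension one at the sheaves $[p',q]$ with $p'\le p$, and codimension zero at the other indecomposables. The map $L\to S_q$ lifts to a surjection $L\to C$, which gives an exact sequence
\[
0\to L'\to L\oplus[p,q-1]\to[p,q]\to0 .
\]
Any given map from a bundle to $C$ factors through $L$ once $L\gg0$, because the kernel of $L\to C$ then has large degree. So Lemma \ref{move} applies.
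\end{proof}

Let $U\subset M$ be the sum of the images of all maps in $G$. Let $W\subset M$ be the intersection of the kernels of all maps in $J$. Then $U\subset W$.

\begin{lemma}\label{bundles}
There is a sheaf $K$ of class $\alpha-[U]$. We have $\kappa(V)\le\hom(V,K)$ for all bundles $V$, with equality for $V\ll0$. In particular, $\kappa(V)$ is bounded for $V\gg0$.
\end{lemma}
\begin{proof}
By noetherianity $U$ is the image of a single map $\varphi$ in $G$. For $V\ll0$ we have $\Ext^1(V,\ker\varphi)=0$, so $G(V)=\Hom(V,U)$. Thus $\kappa(V)=\langle V,b\rangle$ for $V\ll0$, where $b=\alpha-[U]$. Since $\kappa\ge0$, the rank of $b$ is non-negative.

If the rank is positive, $b$ is the class of a sum of line bundles and simple sheaves. If it is zero, write $b=k\delta+\sum n_S[S]$ with $S$ simple, $n_S\ge0$, and $n_S=0$ for some $S$ in each tube. Take a line bundle $V\ll0$ whose simple quotients all have $n_S=0$. Then $k=\langle V,b\rangle\ge0$. So $K$ exists in both cases.

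We construct, by induction on the slope, a subfunctor $E\subset\Hom(-,K)$ on bundles with $|E(V)|=\kappa(V)$. For $V\ll0$ put $E(V)=\Hom(V,K)$. For the next $V$, take the almost split sequence $0\to\tau V\to B\to V\to0$. The kernel of $E(B)\to E(\tau V)$ is a subspace of $\Hom(V,K)$. By Lemma \ref{mesh}(1) its dimension is at least $\kappa(V)$. Let $E(V)$ be any subspace of this kernel of dimension $\kappa(V)$.
\end{proof}

\begin{lemma}\label{zeros}
In every tube and for every $p$, there are infinitely many $q$ with $\kappa(p,q)=0$.
\end{lemma}
\begin{proof}
Otherwise there is $q_0\ge p-1$ with $\kappa(p,q_0)=0$ and $\kappa(p,q)>0$ for all $q>q_0$. Summing the inequalities of Lemma \ref{mesh}(1) over $q$, we obtain by descending induction on $p'$ that
\begin{equation}\label{rows}
\kappa(p',q)-\kappa(p',q_0)\ge\kappa(p,q)>0\qquad\text{for all }p'\le p,\ q>q_0 .
\end{equation}
For $p'=p-r$ this gives $\kappa(p,q+r)\ge\kappa(p,q)+\kappa(p,q_0+r)>\kappa(p,q)$. So $\kappa(p,q)$ is unbounded in $q$.

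On the other hand, fix $q>q_0$. Choose line bundles $L_{q_0}\subset\dots\subset L_q$ of large degree with $L_k/L_{k-1}=S_k$. By \eqref{rows}, Lemma \ref{mesh}(2) applies to each $[p,k]$ with $q_0<k\le q$. Summing gives $\kappa(p,q)\le\kappa(L_q)-\kappa(L_{q_0})$. By Lemma \ref{bundles} the right side is bounded independently of $q$, a contradiction.
\end{proof}

\begin{lemma}\label{W}
For every sheaf $V$ we have $\langle V,W\rangle\ge\langle V,\alpha\rangle$.
\end{lemma}
\begin{proof}
Put $N=M/W$ and $A=\tau V$, and regard $J$ as a subfunctor of $\Hom(N,-)$. Since $[M]-\alpha=\tau\alpha+[R]$, Serre duality turns the claim into
\begin{equation}\label{goal}
\langle N,A\rangle\ge\langle\tau\alpha,A\rangle+\langle R,A\rangle .
\end{equation}

Let $\varphi:V\to N$ be non-zero. By the definition of $W$, there is $\psi\in J(Y)$ with $\psi\varphi\ne0$. After composing $\psi$ with a further map, we may assume that $Y$ is an indecomposable torsion sheaf. By Serre duality some $\xi\in\Ext^1(Y,A)$ pairs non-trivially with $\psi\varphi$. As $\Hom(V,N)$ is dual to $\Ext^1(N,A)$, the products $\xi\psi$ of this kind span $\Ext^1(N,A)$.

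By Lemma \ref{zeros}, each such $Y$ embeds in a torsion sheaf $Y'$ with $\kappa(\tau^{-2}Y')=0$. The class $\xi$ extends to $Y'$ because the category is hereditary. Taking a finite direct sum, we obtain an exact sequence $0\to A\to B\to C\to0$ such that $\kappa(\tau^{-2}C)=0$ and the connecting map $J(C)\to\Ext^1(N,A)$ is onto.

The kernel of $J(B)\to J(C)$ lies in $\Hom(N,A)$, and its image is killed by the connecting map. Hence
\[
|J(B)|-|J(C)|\le\langle N,A\rangle .
\]
By the definition of $\kappa$, every sheaf $Y$ satisfies
\[
|J(Y)|=\kappa(\tau^{-2}Y)+|G(\tau^{-2}Y)|+\langle\tau\alpha,Y\rangle+\hom(R,Y).
\]
We have $\kappa(\tau^{-2}B)\ge0=\kappa(\tau^{-2}C)$. We have $|G(\tau^{-2}B)|\ge|G(\tau^{-2}C)|$ because $B\to C$ is onto. Finally, $\hom(R,B)-\hom(R,C)\ge\langle R,A\rangle$. Therefore $|J(B)|-|J(C)|$ is at least the right side of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
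Put $c=[W]-\alpha$, so that $[W/U]=[K]+c$. Lemma \ref{W} for line bundles of very small and very large degree gives $\rk c=0$. For a simple sheaf $S$ it gives $\langle S,c\rangle\ge0$. The sum of these numbers over a tube is $-\rk c$, so they all vanish.

Suppose $K\ne0$. Then $W/U\neq0$ by Lemma \ref{W}. We claim that there is a non-zero subsheaf $Z\subset W/U$ with
\begin{equation}\label{Z}
\langle V,Z\rangle\le\langle V,K\rangle\qquad\text{for }V\ll0 .
\end{equation}
If $\rk K>0$, take a line bundle which embeds in both $K$ and $W/U$. Now let $K$ be torsion. If $\langle S,K\rangle>0$ for some simple $S$, then also $\langle S,W/U\rangle>0$. So $S$ embeds in both sheaves, and we take $Z=S$. Otherwise all $\langle S,K\rangle$ vanish, since their sum over each tube is zero. The number $\langle S_p,K\rangle$ is the difference of the multiplicities of $S_p$ and $S_{p-1}$ in $K$. Hence $[K]=k\delta$ with $k\ge1$, and any simple $Z\subset W/U$ satisfies \eqref{Z}.

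Let $U'\subset W$ be the preimage of $Z$. Replace $G(V)$ by $\Hom(V,U')$ for all indecomposable bundles $V$ below some very small slope. Only bundles of the same or smaller slope map non-trivially to such a $V$, so the result is a subfunctor. It is strictly larger than $G$, and it is killed by $J$. By \eqref{Z} the new pair is admissible, which contradicts maximality. Thus $K=0$, and $\kappa$ vanishes on bundles by Lemma \ref{bundles}.

Finally, suppose $d(p,q)>0$ in some tube. Then $\kappa(p,q)>0$, so $d(p-1,q)>0$ by Lemma \ref{mesh}(1). By induction $\kappa(p',q)>0$ for all $p'\le p$. Lemma \ref{mesh}(2) now gives $d(p,q)\le0$, a contradiction. Hence $d\le0$ everywhere, and $\kappa$ vanishes on torsion sheaves as well.
\end{proof}

\subsection{Proof of Theorem \ref{modules}}

The cluster category $\mathcal C$ of $\coh\mathbb X$ has the sheaves as objects, with
\[
\Hom_{\mathcal C}(A,B)=\Hom(A,B)\oplus\Ext^1(A,\tau^{-1}B)=\Hom(A,B)\oplus\Hom(B,\tau^2A)^* .
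\]
Its cluster-tilting objects are the tilting sheaves $T=\bigoplus T_i$ \cite{BKL}. The cluster-tilted algebras of Euclidean type are the algebras $\Lambda=\End_{\mathcal C}(T)$. Every $\Lambda$-module has the form $\overline M=\Hom_{\mathcal C}(T,M)$ \cite{BMR1}.

The displayed decomposition grades $\Lambda$ and $\overline M$ in degrees $0$ and $1$. So $\C^*$ acts on the projective variety $\Gr_e(\overline M)$ of submodules of dimension vector $e$. If this variety is non-empty, it contains a graded submodule. Graded submodules have the form $G_0\oplus J_0^\perp$, where $G_0\subset\Hom(T,M)$ and $J_0\subset\Hom(M,\tau^2T)$ are $\End(T)$-submodules. By Serre duality, stability under the degree one part of $\Lambda$ means that $J_0\circ G_0=0$. In particular, every pair $(G,J)$ on $M$ gives a submodule, whose $i$-th dimension is
\begin{equation}\label{dimension}
|G(T_i)|+\hom(M,\tau^2T_i)-|J(\tau^2T_i)| .
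\end{equation}

The classes $[T_i]$ form a basis of $K_0$, and the Euler form is unimodular. For a real vector $e$, define $\alpha\in K_0\otimes\R$ and real numbers $\rho_i$ by
\[
\langle T_i,\alpha\rangle=e_i-\hom(M,\tau^2T_i),\qquad\sum_i\rho_i[\tau T_i]=[M]-\alpha-\tau\alpha .
\]
They are integral if $e$ is. Put
\[
s_e(V)=\hom(M,\tau^2V)-\sum_i\rho_i\hom(\tau T_i,\tau^2V)+\langle V,\alpha\rangle .
\]
This is an affine function of $e$.

\begin{lemma}\label{slack}
If $e$ is the dimension vector of a submodule of $\overline M$, then $s_e(V)\ge0$ for all $V$.
\end{lemma}
\begin{proof}
We may take the submodule to be $G_0\oplus J_0^\perp$. For $P\in\add T$ write $g(P)=|G_0(P)|$ and $j(P)=|J_0(\tau^2P)|$. Then $\langle P,\alpha\rangle=g(P)-j(P)$.

Put $Y=\tau^2V$. The torsion pair of the tilting sheaf $\tau T$ gives an extension $\eta:0\to Y'\to Y\to Y''\to0$ with $\Ext^1(\tau T,Y')=0=\Hom(\tau T,Y'')$. By tilting theory there are exact sequences
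\[
0\to P_1\to P_0\to\tau^{-1}Y'\to0,\qquad0\to\tau^{-2}Y''\to P^0\to P^1\to0
\]
with all $P$'s in $\add T$. We have $\hom(\tau T_i,Y)=\langle\tau T_i,Y'\rangle$ and $\langle V,\alpha\rangle=-\langle\tau\alpha,Y\rangle$. Hence
\begin{align*}
s_e(V)&=\hom(M,Y)-\langle M,Y'\rangle+\langle\alpha,Y'\rangle-\langle\tau\alpha,Y''\rangle\\
&=\hom(M,Y)-\langle M,Y'\rangle+\langle P_1,\alpha\rangle-\langle P_0,\alpha\rangle+\langle P^0,\alpha\rangle-\langle P^1,\alpha\rangle .
\end{align*}
The two exact sequences give
\[
j(P_1)\le j(P_0),\quad g(P^1)\le g(P^0),\quad g(P_0)-g(P_1)\le|N_1|,\quad j(P^0)-j(P^1)\le|N_2|,
\]
where $N_1=G_0(P_0)\cap\Hom(\tau^{-1}Y',M)$ and $N_2=J_0(\tau^2P^0)\cap\Hom(M,Y'')$. Let $\partial:\Hom(M,Y'')\to\Ext^1(M,Y')$ be the connecting map of $\eta$. We obtain
\[
s_e(V)\ge\hom(M,Y'')+|\Ext^1(M,Y')|-\operatorname{rank}\partial-|N_1|-|N_2| .
\]
By Serre duality, $\partial$ is the bilinear form on $\Hom(M,Y'')\times\Hom(\tau^{-1}Y',M)$ which pairs $\eta$ with the composite map. It vanishes on $N_2\times N_1$ because $J_0\circ G_0=0$. Therefore the right side is non-negative.
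\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
Let $e$ be a lattice point of the convex hull. By Lemma \ref{slack}, $s_e\ge0$. Since $\Hom(T,\tau T)=0$, adding a copy of $\tau T$ to $M$ changes none of $\overline M$, $\alpha$ and $s_e$, and raises every $\rho_i$ by one. So we may assume that all $\rho_i\ge0$. Apply Theorem \ref{key} with $R=\bigoplus(\tau T_i)^{\rho_i}$. As $\Hom(R,\tau^2T_i)=0$, the resulting pair has $|G(T_i)|-|J(\tau^2T_i)|=\langle T_i,\alpha\rangle$. By \eqref{dimension} it gives a submodule of dimension vector $e$.
\end{proof}

\subsection{Euler characteristics of quiver Grassmannians}

Call a module $N$ \emph{positive} if $\chi(\Gr_e(N))>0$ whenever $\Gr_e(N)$ is non-empty. A direct sum of positive modules is positive, as one sees from the $\C^*$-action scaling one summand.

\begin{lemma}\label{transjective}
Let $T$ be a cluster-tilting object in the cluster category of an acyclic quiver. If $M$ is an indecomposable object of a transjective component, then $\overline M$ is positive. In particular, all modules over cluster-tilted algebras of Dynkin type are positive.
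\end{lemma}
\begin{proof}
Choose a hereditary algebra $H$ with the same derived category, over which $M$ is an injective module. Write $T=T'\oplus P[1]$ with $P$ projective. Then $T'$ is a tilting module over its support algebra $H'$, which is hereditary \cite{BMRRT}. Injectivity of $M$ gives $\overline M=\Hom_H(T',M)=\Hom_{H'}(T',M')$, where $M'$ is the largest $H'$-submodule of $M$. The module $M'$ is injective over $H'$. The cluster-tilted algebra acts on $\overline M$ through the tilted algebra $\Gamma=\End_{H'}(T')$.

By the tilting theorem, each submodule of $\overline M$ is $\Hom(T',N)$ for a module $N$ generated by $T'$, and $\Hom(T',-)$ preserves Ext-groups between such modules. For submodules $U,U'$ and $k\ge1$ we get $\Ext^k_\Gamma(U,\overline M)=0=\Ext^{k+1}_\Gamma(U,U')$. Hence
\[
\Ext^k_\Gamma(U,\overline M/U')=0\qquad\text{for all }k\ge1 .
\]

We conclude by the diagonal argument of Ellingsrud and Str{\o}mme, as used in \cite{CEFR}. The vanishing shows that $Z=\Gr_e(\overline M)$ is smooth. It also shows that the spaces $\Hom_\Gamma(U,\overline M/U')$ form a vector bundle of rank $\dim Z$ on $Z\times Z$. The composite $U\to\overline M\to\overline M/U'$ is a section whose zero scheme is the diagonal. A finite projective bimodule resolution of $\Gamma$ resolves this bundle by sums of exterior products of tautological bundles. So the class of the diagonal is a sum of exterior products of algebraic classes. Thus $Z$ has no odd rational cohomology, and $\chi(Z)>0$ if $Z\neq\emptyset$.
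\end{proof}

The next lemma is well known. We recall Ovsienko's argument; see \cite[Chapter 1]{Ri}.

\begin{lemma}\label{line}
Every tilting sheaf $T$ on $\mathbb X$ has a line bundle as a direct summand.
\end{lemma}
\begin{proof}
The symmetrized Euler form $(\ ,\ )$ is positive semidefinite with radical $\Z\delta$. The classes $\epsilon_i$ of the simple $\End(T)$-modules form a basis of $K_0$ with $(\epsilon_i,\epsilon_i)=2$. We have $\delta=\sum d_i\epsilon_i$ with $d_i=\rk T_i$. Discard the indices with $d_i=0$.

If $(\epsilon_i,\epsilon_j)>0$ for some $i\ne j$, then this number is $1$, since $\epsilon_i-\epsilon_j\notin\Z\delta$. Replace $\epsilon_j$ by $\epsilon_j-\epsilon_i$. This preserves the norms and replaces $d_i$ by $d_i+d_j$. The process stops, because the $\epsilon_i$ modulo $\delta$ range over a finite set and determine the $d_i$. At the end the Gram matrix is an affine Cartan matrix, so some $d_i$ equals $1$. No $d_i$ has decreased, so this $d_i$ was $1$ at the start.
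\end{proof}

\begin{proposition}\label{euler}
Let $M$ be a direct sum of indecomposable rigid sheaves and of simple sheaves. For every tilting sheaf $T$, the polynomial $F_{\overline M}=\sum_e\chi(\Gr_e(\overline M))y^e$ has a positive coefficient at every lattice point of its Newton polytope.
\end{proposition}
\begin{proof}
By Theorem \ref{modules} it suffices to show that $\overline M$ is positive, and we may assume that $M$ is indecomposable. Bundles are transjective, so Lemma \ref{transjective} applies to them.

Otherwise $M$ is torsion, of length at most the rank of its tube. Let $L$ be a line bundle summand of $T$. The component of $\overline M$ at the vertex $L$ is $\Hom(L,M)$, which has dimension at most one. Let $N'$ be the largest submodule vanishing at $L$. Let $N''$ be the quotient of $\overline M$ by the submodule generated at $L$. Each non-empty $\Gr_e(\overline M)$ is a quiver Grassmannian of $N'$ if $e_L=0$, and of $N''$ if $e_L=1$.

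Both modules are defined over the quotient of $\Lambda$ by the idempotent of $L$. This quotient is cluster-tilted \cite[Theorem 2.13]{BMR2}. It is of Dynkin type, because only finitely many indecomposable sheaves $V$ satisfy $\Hom(L,V)=0=\Hom(V,\tau^2L)$. So Lemma \ref{transjective} applies again.
\end{proof}

\section{Cluster ensembles of acyclic type}\label{ensembles}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{generic}
Under the hypotheses of Theorem \ref{main} there are functions $f_l\in\Lp(\cX)$, $l\in\cA^\vee(\Z^t)$, with the following properties in every seed.
\begin{enumerate}
\item $f_l$ is $X^{l_\bi}$ times a polynomial in the unfrozen $y_k$ with constant term $1$.
\item In any product $f_{l_1}\cdots f_{l_m}$, every lattice point of the Newton polytope occurs as an exponent.
\end{enumerate}
\end{proposition}
\begin{proof}
In Euclidean type, each seed $\bi$ corresponds to a tilting sheaf $T$. The $F$-polynomials of the cluster variables are the $F_{\overline M}$ with $M$ indecomposable and rigid \cite{BMR2,CK,DWZ}. Let $M_l$ be a generic object of $\mathcal C$ with $g$-vector $-Bl_\bi$, and put
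\[
f_l=X^{l_\bi}F_{\overline{M_l}}(y).
\]
Generic cluster characters and their $g$-vectors are compatible with mutation \cite[Theorem 1.3]{P}, \cite[Lemma 5.2]{DWZ}. Thus the same formula, with the same $M_l$, gives $f_l$ in every seed. In an acyclic seed, the canonical decomposition of dimension vectors of a Euclidean quiver shows that $M_l$ is a sum of indecomposable rigid sheaves and of simple sheaves from tubes of rank one. A product of the $f_l$ corresponds to the direct sum of the $M_l$. Proposition \ref{euler} gives both positivity and (2).

In Dynkin type take $f_l=\vartheta_l$. By Proposition \ref{known}(b) it is a monomial times a product of $F$-polynomials of cluster variables. Extend the Dynkin quiver to a Euclidean one by a vertex which is never mutated. This does not change those $F$-polynomials, so Proposition \ref{euler} applies again.
\end{proof}

\begin{lemma}\label{support}
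For arbitrary points $l_1,\dots,l_m$, the support of $f=f_{l_1}\cdots f_{l_m}$ is $P(l_1,\dots,l_m)$.
\end{lemma}
\begin{proof}
The functions $f_l^t$ and $\vartheta_l^t$ agree on the cluster cones, hence everywhere. So $f^t=\sum_k\vartheta_{l_k}^t$. By Lemma \ref{extract} the theta coefficients of $f$ are non-negative. If $x\in S_f$, then $\vartheta_x^t\le f^t$, and Lemma \ref{three} gives $x\in P(l_1,\dots,l_m)$.

Conversely, let $x\in P(l_1,\dots,l_m)$. By Lemma \ref{three}, in every seed the Newton polytope of $\vartheta_x$ lies in that of $f$. By Proposition \ref{generic}(2), every monomial of $\vartheta_x$ occurs in $f$. Apply Lemma \ref{extract} to $S_f\cup\{x\}$. It provides a monomial of $\vartheta_x$ which no other term of $f$ can contribute. Hence $x\in S_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,h$ be as in (2). Their theta coefficients and the structure constants are non-negative. So $S_{fh}$ is the union of the supports of $\vartheta_p\vartheta_q$ over $p\in S_f$ and $q\in S_h$, and it depends only on $S_f$ and $S_h$. By Lemma \ref{support} we may therefore replace $f$ by $\prod f_{l_k}$ and $h$ by $\prod f_{l'_k}$. The same lemma then gives
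\[
S_{fh}=P(l_1,\dots,l_m,l'_1,\dots,l'_n).
\]
By definition the right side contains $S_f+S_h$. Conversely, if $\vartheta_x$ occurs in $\vartheta_p\vartheta_q$, then $x\in P(p,q)\subset S_f+S_h$ by Lemma \ref{three}. This proves (2).

If $l$ is a cluster point, the support of $\vartheta_l$ is $\{l\}=P(l)$ by Lemma \ref{point}. So (1) follows from (2) by induction on $m$, and its description by inequalities is Lemma \ref{three}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{false}}

Say that a Laurent polynomial has a \emph{hole} if some lattice point of its Newton polytope is not an exponent.

\begin{lemma}\label{hole}
Suppose that the rows of $B$ are linearly independent. Let $l_1,l_2,l_3$ be cluster points such that $\vartheta_{l_1}\vartheta_{l_2}\vartheta_{l_3}$ has a hole in some seed $\bi$. Then the conclusions of Theorem \ref{false} hold.
\end{lemma}
\begin{proof}
The cone $Bn\le0$ has non-empty interior. Choose $\vartheta_{l_4}=X^n$ with $n$ so deep in this cone that all exponents of $\vartheta_{l_1}\cdots\vartheta_{l_4}$ lie in it. By Proposition \ref{known}(b), the Laurent expansion of this product is also its theta expansion. So its support, in the coordinates of $\bi$, misses a lattice point of its convex hull. This cannot happen for a Minkowski polytope or a Minkowski sum, since every $F^t$ is convex in these coordinates.

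By Lemma \ref{point}, each $\{l_k\}$ is a Minkowski polytope. If Conjecture \ref{conj} held, then $\vartheta_{l_1}\vartheta_{l_2}$ and $\vartheta_{l_3}\vartheta_{l_4}$ would have supports $P(l_1,l_2)$ and $P(l_3,l_4)$. The support of their product would then be a Minkowski sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}(2)]
Take no frozen vertices and
\[
B=\begin{pmatrix}0&-2&0&0\\1&0&-1&0\\0&1&0&-1\\0&0&2&0\end{pmatrix}.
\]
This matrix is acyclic of affine type $D_4^{(2)}$. By Lemma \ref{extract}, ${\bf E}(\cX)$ is the theta basis.

The first and last rows of $B$ are even, and $\det B=4$. Both properties are preserved by mutation. So in every seed the image of $B$ consists of all vectors whose first and last entries are even. It contains the second and third basis vectors. By Proposition \ref{known}(b), the $F$-polynomial of any cluster variable in position $2$ or $3$ is, up to a monomial, the theta function of a cluster point.

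Single mutations at $2$ and at $3$ give the $F$-polynomials $1+y_2$ and $1+y_3$. Mutating successively at $1,4,3,2$, the recursion of \cite[Proposition 5.1]{FZ} gives $1+y_1$, then $1+y_4$, then $(1+y_4)^2+y_3y_4^2$, and finally
\[
F=(1+y_4)^2+y_3y_4^2+y_2y_3y_4^2(1+y_1)^2 .
\]
The product $(1+y_2)(1+y_3)F$ contains $1$ and $(y_1y_2y_3y_4)^2$. It does not contain $y_1y_2y_3y_4$, since each of its terms involving $y_1$ is divisible by $y_4^2$. Now apply Lemma \ref{hole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}(1)]
With principal frozen vertices, $B$ is surjective over $\Z$ in every seed. So the $F$-polynomial of every cluster variable is, up to a monomial, the theta function of a cluster point. By Lemma \ref{hole} with $l_3=0$, it suffices to find a seed and two such $F$-polynomials whose product has a hole.

The quiver has infinite mutation class \cite{BR}. Hence some quiver in the class has a connected full subquiver on three vertices with at least three parallel arrows. This subquiver is mutation equivalent to an acyclic one \cite[Corollary 5.3]{BMR2}. The latter has a multiple arrow, since otherwise it would be of type $A_3$ or $\widetilde A_2$. After further mutations at sources, we obtain a full subquiver with $a\ge2$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $1\to3$, where $b+c>0$. Its exceptional representations $E$ give cluster variables with $F$-polynomials $F_E$ \cite{CK,DWZ}.

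Let $N$ be an indecomposable preprojective representation of the subquiver on $\{1,2\}$, of dimension $(p,q)$ with $p>0$ and $z=cp+bq\ge2$. The Coxeter transformation has finite order modulo $z$. So some $N'=\tau^{-k}N$ with $k>0$ has dimension $(p',q')\equiv(p,q)\pmod z$. We have $\Delta=qp'-pq'>0$.

Let $E_1$ be $N$ extended by zero. Let $E_2$ be the representation induced from $N'$, which has the space $(N'_1)^c\oplus(N'_2)^b$ at the vertex $3$. Induction is exact, fully faithful and preserves projectives, so $E_1$ and $E_2$ are both exceptional. Their dimension vectors are
\[
\beta_1=(p,q,0),\qquad\beta_2=(p',q',z'),\qquad z'=cp'+bq' ,
\]
and $\beta_1\equiv\beta_2\pmod z$.

The linear form $w(u)=qu_1-pu_2-(\Delta/z')u_3$ vanishes at $\beta_1$ and $\beta_2$. It is negative on the proper non-zero subrepresentations of $E_1$, because indecomposable preprojective representations of a Kronecker quiver are stable. A subrepresentation of $E_2$ of dimension $u$ has $u_3\ge cu_1+bu_2$, so
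\[
w(u)\le w(u_1,u_2,cu_1+bu_2).
\]
The right side vanishes at $(p',q')$ and has a negative coefficient of $u_2$. So it is a positive multiple of $q'u_1-p'u_2$. By the stability of $N'$, the form $w$ is also negative on the proper non-zero subrepresentations of $E_2$.

It follows that the terms of $F_{E_1}F_{E_2}$ on which $w$ vanishes add up to $(1+y^{\beta_1})(1+y^{\beta_2})$. The lattice point $\beta_1+(\beta_2-\beta_1)/z$ lies strictly between $\beta_1$ and $\beta_2$, and it is none of $0,\beta_1,\beta_2,\beta_1+\beta_2$. So it is a hole.
\end{proof}

{\bf Example.} For the quiver $1\rightrightarrows2\to3$ one can take $\beta_1=(1,2,0)$ and $\beta_2=(3,4,4)$. The missing point is $(2,3,2)$.

\subsection{Further discussion}

The four-fold products in Theorem \ref{false} are sums of regular Laurent monomials of a single seed. Their supports are therefore the same in any basis which contains these monomials, so they cannot be made convex by choosing a different canonical basis.

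Several cases are not decided here. Among connected acyclic quivers, only the Kronecker quivers with at least three arrows remain. We have proved no positive result for exchange matrices which are not skew-symmetric. Theorem \ref{false}(2) shows that such a result must exclude some twisted affine types. We have also not treated quivers of non-acyclic type. The tubular ones are a natural next case, since Theorem \ref{key} can be stated for any weighted projective line.

\end{document}
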